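\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Colorful islands with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holmsen, Kyn\v{c}l and Valculescu conjectured that if a colored set of $kn$ points in general position in $\R^d$ can be divided into $n$ sets of size $k$ with at least $d$ colors each, then these sets can be chosen with pairwise disjoint convex hulls. We prove the conjecture in every dimension, for every $k$ and any number of colors, when $n$ is a prime power.

We also prove it for all $n$ in dimensions three and four, and we reduce it in each fixed dimension to finitely many values of $n$. The same results follow for the conjecture of Kano and Suzuki on disjoint rainbow simplices.
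\end{abstract}

\section{Introduction}

This paper concerns partitions of a colored point set into colorful subsets of equal size with disjoint convex hulls, when there are more colors than dimensions. We begin by fixing the terminology.

\paragraph{Definitions.}
Throughout, $k\ge d\ge 2$ are integers and $X\subset\R^d$ is a finite set in \emph{general position}: any $d+1$ or fewer of its points are affinely independent. The set $X$ is partitioned into nonempty \emph{color classes} $X_1,\dots,X_m$. A subset is \emph{$d$-colorful} if it meets at least $d$ of them. We call $X$ \emph{$n$-admissible} if
\begin{equation}\label{eq_adm}
|X|=kn \qquad\text{and}\qquad \sum_{i=1}^m \min(|X_i|,n)\ge dn .
\end{equation}
This condition is clearly necessary for a partition of $X$ into $n$ $d$-colorful sets of size $k$, and by \cite[Lemma 4]{HKV} it is also sufficient. Such a partition is a \emph{solution} if the convex hulls of its sets are pairwise disjoint. In the language of \cite{HKV}, the hulls are then $n$ disjoint $d$-colorful $k$-islands. A color class of an $n$-admissible set is \emph{large} if it has at least $n$ points, and \emph{small} otherwise.

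\paragraph{The results.}
Our subject is the following conjecture.

\begin{conjecture}[Holmsen--Kyn\v{c}l--Valculescu \cite{HKV}]\label{conj}
Every $n$-admissible set in $\R^d$ has a solution.
\end{conjecture}

The first result places no restriction on $d$, $k$ or $m$.

\begin{theorem}\label{thm_pp}
Conjecture~\ref{conj} holds whenever $n$ is a prime power.
\end{theorem}

The second result places no restriction on $n$.

\begin{theorem}\label{thm_low}
Every $n$-admissible set in $\R^d$ with at least $d-4$ large color classes has a solution. Consequently, Conjecture~\ref{conj} holds for $d\le 4$, and for $d=5$ and $k\ge 6$.
\end{theorem}

For example, any $3n$ points in general position in $\R^3$, with no color used more than $n$ times, are the vertices of $n$ pairwise disjoint rainbow triangles. We do not settle Conjecture~\ref{conj} in full, but in each dimension only finitely many values of $n$ need to be considered.

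\begin{theorem}\label{thm_fin}
Fix $d$ and $k$. If Conjecture~\ref{conj} fails, then the least $n$ for which it fails divides $\lcm(1,2,\dots,d)$.
\end{theorem}

\paragraph{Relation to previous results.}
Akiyama and Alon \cite{AA} proved the case $k=m=d$. Holmsen, Kyn\v{c}l and Valculescu \cite{HKV} settled the plane and the case $k-1=m=d$. The latter case was then extended to all $k$.

\begin{theorem}[Blagojevi\'c--Rote--Steinmeyer--Ziegler \cite{BRSZ}]\label{thm_brsz}
Conjecture~\ref{conj} holds for $m=d$.
\end{theorem}

The case $k=d$ is a conjecture of Kano and Suzuki \cite[Conjecture 3]{KK}. Kano and Kyn\v{c}l \cite{KK} proved it for $m=d+1$ by means of their hamburger theorem, which leaves open already five colors in $\R^3$. To our knowledge, these were the strongest results on Conjecture~\ref{conj} for $d\ge3$. Blagojevi\'c, Pali\'c, Sober\'on and Ziegler \cite{BPSZ} proved continuous analogues in which every piece has positive mass in many measures; these do not give the discrete statement. Theorem~\ref{thm_low} lowers the number of large classes needed in Theorem~\ref{thm_brsz} from $d$ to $d-4$.

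Several ingredients of our proofs are borrowed. We cut space by the maximum of a tuple of affine functions, as Sober\'on \cite{Sob} and Karasev \cite{Kar} do. Allowing some of the functions to coincide and then recursing is an idea used by Akopyan and Karasev \cite{AK}. Rounding by network flows comes from \cite{BRSZ}, and the choice of a ray in Section~\ref{sec_low} follows the proof of the hamburger theorem. The topological obstruction is the one familiar from the prime power case of the topological Tverberg theorem \cite{Vol}. The main new step is Lemma~\ref{lem_rank}. It uses the integrality of the point counts to show that coinciding functions can be avoided altogether when $n$ is a prime power.

\section{Auxiliary results}

Suppose that two disjoint subsets of $X$ have intersecting convex hulls. By Kirchberger's theorem and general position, this is witnessed by an affine dependence of $d+2$ points with all coefficients nonzero, so it persists under small perturbations. Hence a solution for a small perturbation of $X$ is a solution for $X$. From now on we assume that $X$ is \emph{generic}, meaning that its coordinates are algebraically independent over $\mathbb Q$.

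\subsubsection*{Fractional assignments}

Let $X$ be $n$-admissible, let $q=p^\alpha\ge2$ be a prime power dividing $n$, and put $u=n/q$. We call the elements of $[q]$ \emph{parts}. Let
\[
\Delta=\Big\{w\in\R_{\ge0}^{X\times[q]} : \sum_j w_{xj}=1 \text{ for all } x\in X\Big\}.
\]
This is a product of simplices, and its vertices are the assignments of the points to the parts. Its center $c$ has all coordinates equal to $1/q$. The \emph{load} of color $i$ in part $j$ is $\ell_{ij}=\sum_{x\in X_i}w_{xj}$.

Fix a set $L$ of large colors, possibly empty. Let $P$ be the set of all $w\in\Delta$ such that for every part $j$,
\begin{equation}\label{eq_P}
\sum_i\ell_{ij}=ku,\qquad \sum_i\min(\ell_{ij},u)\ge du,\qquad \ell_{ij}\ge u\quad(i\in L).
\end{equation}
Given the first condition, the second is equivalent to the linear inequalities
\begin{equation}\label{eq_hall}
\sum_{i\in I}(\ell_{ij}-u)\le (k-d)u\qquad (I\subseteq[m]).
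\end{equation}
Thus $P$ is a polytope, and $c\in P$ by \eqref{eq_adm}.

Define a linear map $\pi\colon\Delta\to(\R^{d+1})^q$ by $\pi(w)_j=\sum_x w_{xj}\,(x,1)$, and let $Q=\pi(\Delta)$. Since $|X|\ge d+1$, we have $\dim Q=(d+1)(q-1)$. For a nonempty face $\varphi$ of $Q$, let $F_\varphi=\pi^{-1}(\varphi)$, which is a face of $\Delta$.

A linear functional on $(\R^{d+1})^q$ is a tuple $f=(f_1,\dots,f_q)$ of affine functions on $\R^d$, and its value at $\pi(w)$ is $\sum_{x,j}w_{xj}f_j(x)$. For a given $\varphi$, choose $f$ whose set of maximizers in $Q$ is $\varphi$. Let $S_x$ be the set of parts $j$ that maximize $f_j(x)$. Then
\[
F_\varphi=\{w\in\Delta: w_{xj}=0 \text{ whenever } j\notin S_x\}.
\]
Put two parts $j,j'$ in the same \emph{team} if $f_j=f_{j'}$, and write $f_T$ for the common function of a team $T$. If $\varphi\ne Q$, there are at least two teams. Each $S_x$ is a union of teams. We say that $x$ \emph{touches} $T$ if $T\subseteq S_x$, and that $x$ is \emph{tied} if it touches more than one team.

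We need to know that the ties are independent. This follows from a theorem in scene analysis.

\begin{theorem}[Whiteley \cite{Whi}]\label{thm_whi}
Let $X\subset\R^d$ be generic, let $\mathcal T$ be a finite set, and let $\mathcal I\subseteq X\times\mathcal T$. Consider unknown affine functions $g_T$ on $\R^d$ and unknown reals $h_x$. The linear forms $g_T(x)-h_x$, for $(x,T)\in\mathcal I$, are linearly independent if and only if every nonempty $\mathcal J\subseteq\mathcal I$ satisfies
\[
|\mathcal J|\le |X(\mathcal J)|+(d+1)(|\mathcal T(\mathcal J)|-1),
\]
where $X(\mathcal J)$ and $\mathcal T(\mathcal J)$ are the two projections of $\mathcal J$.
\end{theorem}

\begin{lemma}\label{lem_ties}
The forms $g_T(x)-h_x$, taken over all points $x$ and teams $T$ such that $x$ touches $T$, are linearly independent.
\end{lemma}

\begin{proof}
Otherwise take an inclusion-minimal $\mathcal J$ violating the inequality in Theorem~\ref{thm_whi}. It involves at least two teams, and its forms have rank at least $|\mathcal J|-1$. So in the unknowns that occur in $\mathcal J$, their common kernel has dimension at most $d+1$. The kernel therefore consists only of the solutions in which all the $g_T$ are equal. But it also contains $g_T=f_T$, $h_x=\max_jf_j(x)$, a contradiction.
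\end{proof}

\begin{lemma}\label{lem_round}
If $F_\varphi$ meets $P$, then $X$ has a partition into sets $X^T$, one for each team, with pairwise disjoint convex hulls. Moreover, $X^T$ is $|T|u$-admissible and has at least $|T|u$ points of each color in $L$.
\end{lemma}

\begin{proof}
Build a network with a node of supply $1$ for each $x\in X$, a node of demand $ku$ for each part $j$, and intermediate nodes $(i,j)$ and $j^*$. The arcs are
\begin{itemize}
\item $x\to(i,j)$ for $x\in X_i$ and $j\in S_x$, and $(i,j)\to j$, with no upper bounds;
\item $(i,j)\to j^*$, with upper bound $u$, and with lower bound $u$ if $i\in L$;
\item $j^*\to j$, with lower bound $du$.
\end{itemize}
A point of $F_\varphi\cap P$ gives a feasible flow, carrying $\min(\ell_{ij},u)$ on $(i,j)\to j^*$. Hence there is an integer feasible flow, and it gives a vertex of $F_\varphi$ that lies in $P$. Let $X^T$ be the set of points that this vertex assigns to the parts of $T$. Summing \eqref{eq_P} over $j\in T$ gives the last assertion of the lemma.

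By Lemma~\ref{lem_ties}, we can find $g_T$ and $h_x$ such that, whenever $x$ touches $T$, the value $g_T(x)-h_x$ is $1$ if $x\in X^T$ and $0$ otherwise. For small $\varepsilon>0$, the function $f_T+\varepsilon g_T$ is strictly larger on $X^T$ than the corresponding function of every other team. So the convex hulls are disjoint.
\end{proof}

\subsubsection*{Two topological lemmas}

Homology and cohomology are taken with coefficients in $\F_p$.

\begin{lemma}\label{lem_hom}
Let $F$ be a polytope, and let $A$ be a set defined by finitely many linear equations and non-strict inequalities. Suppose that at each point of $A\cap\relint F$, the constraints that hold with equality have rank at most $\rho$ on the direction space of $F$. Then $\widetilde H_\nu(F\setminus A)=0$ for all $\nu\ge\rho$.
\end{lemma}

\begin{proof}
Let $M=\dim F$, $B=\relint F$ and $Z=A\cap B$. The space $F\setminus A$ is a manifold with boundary, so it is homotopy equivalent to its interior $B\setminus Z$. The faces of the polyhedron $A\cap\operatorname{aff}F$ divide $Z$ into finitely many open cells, each of dimension at least $M-\rho$. Hence the compactly supported cohomology of $Z$ vanishes in degrees below $M-\rho$. By Poincar\'e--Alexander duality in the open ball $B$, we have $\widetilde H_\nu(B\setminus Z)\cong H_c^{M-\nu-1}(Z)$.
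\end{proof}

Identify $[q]$ with the group $\Gamma=(\mathbb Z/p)^\alpha$, acting on itself by translations. Then $\Gamma$ acts on $\Delta$, $P$ and $Q$, and $\pi$ is equivariant. It also acts on $W=\{v\in\R^q:\sum_jv_j=0\}$, with no nonzero fixed vector.

\begin{lemma}\label{lem_carrier}
Let $U$ be a $\Gamma$-space with an equivariant map to $W^N\setminus\{0\}$ for some $N\geq1$. Then one cannot assign subspaces $U_\varphi\subseteq U$ to the nonempty faces $\varphi$ of $Q$, including $Q$ itself, so that
\begin{enumerate}
\item[(i)] $U_\psi\subseteq U_\varphi$ for $\psi\subseteq\varphi$, and $U_{g\varphi}=gU_\varphi$ for $g\in\Gamma$;
\item[(ii)] $U_\varphi\neq\emptyset$, and $\widetilde H_\nu(U_\varphi)=0$ for all $\nu\ge\dim\varphi-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one can. Let $E$ be the bar resolution of $\F_p$ over $\F_p[\Gamma]$, and let $C=C_*(Q)\otimes E$, where $C_*(Q)$ is the cellular chain complex. The complex $C$ is acyclic, and $\Gamma$ permutes its basis elements $\varphi\otimes\xi$ freely, up to sign.

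We construct an equivariant augmentation-preserving chain map $\eta$ from $C$ to the singular chains of $U$, with $\eta(\varphi\otimes\xi)$ supported in $U_\varphi$. We proceed by degree, making one choice in each orbit of basis elements. In degree $0$, choose a point of $U_\varphi$. In higher degrees, $\eta(\partial(\varphi\otimes\xi))$ is a reduced cycle in $U_\varphi$ of degree at least $\dim\varphi-1$. By (ii) it bounds a chain in $U_\varphi$, which we take as $\eta(\varphi\otimes\xi)$.

Since $C$ is acyclic, $\eta$ induces a left inverse of the map $H^*(\Gamma)\to H^*_\Gamma(U)$ to Borel equivariant cohomology. So this map is injective. However, it factors through $H^*_\Gamma(W^N\setminus\{0\})$, where the Euler class of $W^N$ vanishes. That class is nonzero in $H^*(\Gamma)$. Indeed, $W^N$ is a sum of nontrivial irreducible representations, so its Euler class is a product of nonzero linear forms in the polynomial subring of $H^*(\Gamma)$.
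\end{proof}

\section{Proof of Theorem~\ref{thm_pp}}

Take $q=n$, $u=1$ and $L=\emptyset$, and suppose that $X$ has no solution. We will contradict Lemma~\ref{lem_carrier} with
\[
U=\Delta\setminus P,\qquad U_\varphi=F_\varphi\setminus P .
\]
Since $c\in P$, the map $w\mapsto w-c$ sends $U$ equivariantly to $W^{|X|}\setminus\{0\}$. Condition (i) is clear, so it remains to verify (ii).

If $P$ misses $\relint F_\varphi$, then $U_\varphi$ is star-shaped about any relative interior point, and (ii) holds. So fix $\varphi$ and a point $w\in P\cap\relint F_\varphi$. Then $w_{xj}>0$ exactly when $j\in S_x$. Let $s$ be the number of teams. We have $s<n$, since otherwise Lemma~\ref{lem_round} gives a solution.

Write $w_x(T)=\sum_{j\in T}w_{xj}$, and put
\[
\tau_T=\sum_{x\text{ touches }T}\big(1-w_x(T)\big)=|\{x: x\text{ touches }T\}|-k|T|,
\qquad \tau=\sum_T\tau_T .
\]
Each $\tau_T$ is a nonnegative integer, and it is positive if a tied point touches $T$. There are $|X|+\tau$ touching pairs $(x,T)$.

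\begin{lemma}\label{lem_dim}
$\dim\varphi=(d+1)(n-s)+\tau$.
\end{lemma}

\begin{proof}
A tuple $g=(g_1,\dots,g_n)$ of affine functions is constant on $\varphi$ if and only if, for each $x$, the value $g_j(x)$ is the same for all $j\in S_x$. A team with at least two parts is touched by at least $2k\ge d+1$ points, so such a tuple has a single function $g_T$ on each team. By Lemma~\ref{lem_ties}, these tuples form a space of dimension $(d+1)s+|X|-(|X|+\tau)$. Subtracting this from $(d+1)n$ gives the claim.
\end{proof}

Together with Lemma~\ref{lem_hom}, the next lemma gives (ii) and finishes the proof of Theorem~\ref{thm_pp}.

\begin{lemma}\label{lem_rank}
The equations $\sum_i\ell_{ij}=k$, together with those inequalities \eqref{eq_hall} that hold with equality at $w$, have rank at most $\dim\varphi-1$ on the direction space of $F_\varphi$.
\end{lemma}

\begin{proof}
A \emph{cell} of part $j$ is a pair $(i,j)$ with $\ell_{ij}>0$ at $w$. All other loads vanish identically on $F_\varphi$. Call $j$ \emph{tight} if $\sum_i\min(\ell_{ij},1)=d$. We divide the cells of each part into \emph{blocks}. A part that is not tight has a single block. In a tight part,
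\begin{itemize}
\item each cell with an integer load is a block by itself;
\item the cells with non-integer load greater than $1$, if any, form one block;
\item the cells with load less than $1$, if any, form one block.
\end{itemize}
If \eqref{eq_hall} holds with equality for $I$ and $j$, then $j$ is tight and
\[
\{i:\ell_{ij}>1\}\subseteq I\subseteq\{i:\ell_{ij}\ge1\}.
\]
So each constraint in the lemma is a sum of total loads of blocks.

Form a bipartite graph on the points and the blocks, joining $x\in X_i$ to the block of $(i,j)$ for every $j\in S_x$. Let $\beta$ be the number of blocks and $\gamma$ the number of components. Everywhere on $F_\varphi$, the loads of the blocks in a component add up to the number of its points. Hence the rank is at most $\beta-\gamma$.

We first count within a tight part $j$. Let $\beta_j$ be its number of blocks, and let $\theta_j$ be the sum of the fractional parts of its loads. Let $r_j$ be the sum of its loads that are less than $1$. By tightness, $r_j=d-|\{i:\ell_{ij}\ge1\}|$ is an integer. Put $\epsilon_j=\min(r_j,1)$. We claim that
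\begin{equation}\label{eq_part}
\beta_j\le d \qquad\text{and}\qquad \beta_j+\theta_j\le d+\epsilon_j .
\end{equation}
The first inequality follows from $\beta_j\le d-r_j+\epsilon_j$. For the second, suppose that there are $t>0$ non-integer loads greater than $1$. Their sum is an integer, because all loads sum to $k$, so their fractional parts add up to at most $t-1$. Thus the cells with load at least $1$ contribute at most $d-r_j$ to $\beta_j+\theta_j$. The other cells contribute $r_j+\epsilon_j$.

For a team $T$, let $\beta_T$ be the number of blocks in its parts. Let $\gamma_T$ be the number of components that contain no tied point and have all their blocks in $T$. We show that
\begin{equation}\label{eq_team}
\beta_T-\gamma_T\le(d+1)(|T|-1)+\tau_T .
\end{equation}

\paragraph{Case 1.} Some part of $T$ is not tight. By \eqref{eq_part}, we have $\beta_T\le d(|T|-1)+1$. Either no tied point touches $T$, and then $\gamma_T\ge1$, or else $\tau_T\ge1$. In both situations $\beta_T-\gamma_T\le d(|T|-1)+\tau_T$.

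\paragraph{Case 2.} All parts of $T$ are tight. Let $a\ge d$ be the number of colors having a point that touches $T$. Each of these colors has a cell in every part of $T$. Call such a color \emph{pure} if its loads in the parts of $T$ are integers and none of its points touching $T$ is tied. Let $a_0$ be the number of pure colors. Each pure color gives its own component, so $\gamma_T\ge a_0$.

For each of the $a$ colors $i$, the number
\[
\sum_{\substack{x\in X_i\\ x\text{ touches }T}}\big(1-w_x(T)\big)+\sum_{j\in T}\big(\ell_{ij}-\lfloor\ell_{ij}\rfloor\big)
\]
is a nonnegative integer, and it is positive unless $i$ is pure. Summing over $i$ gives $a-a_0\le\tau_T+\sum_{j\in T}\theta_j$. With \eqref{eq_part} we obtain
\begin{equation}\label{eq_pure}
\beta_T-a_0\le\sum_{j\in T}(d+\epsilon_j)-a+\tau_T .
\end{equation}
If $a=d$, then tightness forces $r_j=0$ for all $j\in T$, and the right-hand side equals $d(|T|-1)+\tau_T$. If $a\ge d+1$, it is at most $(d+1)(|T|-1)+\tau_T$. This proves \eqref{eq_team}.

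\medskip
Summing \eqref{eq_team} over the teams and using $\gamma\ge\sum_T\gamma_T$ gives
\[
\beta-\gamma\le(d+1)(n-s)+\tau=\dim\varphi .
\]
It remains to show that this inequality is strict. Since $s<n$, some team $T$ has $|T|\ge2$. In Case~1, and in Case~2 with $a=d$, we have seen that \eqref{eq_team} is strict for this team.

In Case~2 with $a\ge d+1$, tightness forces some cell in $T$ to have load less than $1$. The component containing its block does not come from a pure color of $T$. If this component has no tied point, then $\gamma_T>a_0$, and \eqref{eq_team} is strict by \eqref{eq_pure}. If it has a tied point, then $\gamma>\sum_T\gamma_T$.
\end{proof}

\section{Proofs of Theorems~\ref{thm_low} and~\ref{thm_fin}}
\label{sec_low}

Let $X$ be $n$-admissible with exactly $b$ large colors, and put $e=d-b$. If $e\le0$, we can merge classes until only $d$ large classes remain, and Theorem~\ref{thm_brsz} gives a solution. So assume that $e\ge1$. By \eqref{eq_adm}, the number $\sigma$ of points in small classes is at least $en$. In particular, there are at least $e+1$ small classes.

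We say that $X$ \emph{splits} if it has a partition into at least two sets with pairwise disjoint convex hulls, where each set is $n'$-admissible for some $n'\geq 1$ and has at least $n'$ points of every large color of $X$. Solutions for these sets combine into a solution for $X$. In this section $L$ is the set of all large colors, and $q$ is a prime power dividing $n$.

\begin{lemma}\label{lem_split}
The set $X$ splits in each of the following situations.
\begin{enumerate}
\item[(a)] $q\ge e+1$.
\item[(b)] There are an equivariant continuous map $\Psi\colon\Delta\to W^{d+1}$ and a closed ray $R\subset W^{d+1}$ starting at $0$ such that $\Psi^{-1}(R)\subseteq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ does not split. By Lemma~\ref{lem_round}, we have $F_\varphi\cap P=\emptyset$ for every proper face $\varphi$ of $Q$. In both situations we contradict Lemma~\ref{lem_carrier}.

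(a) Let $P_0$ be the set of all $w\in\Delta$ such that for every part $j$,
\begin{equation}\label{eq_P0}
\ell_{ij}=\frac{|X_i|}{q}\quad(i\in L),\qquad \sum_{i\notin L}\ell_{ij}=\frac{\sigma}{q},\qquad \sum_{i\notin L}\min(\ell_{ij},u)\ge eu .
\end{equation}
Then $c\in P_0\subseteq P$. As before, the last condition can be replaced by the inequalities $\sum_{i\in I}(\ell_{ij}-u)\le\sigma/q-eu$, where $I$ ranges over the sets of small colors.

Consider a point of $P_0\cap\relint\Delta$. Suppose that one of these inequalities holds with equality for part $j$. Then $\sum_{i\notin L}\min(\ell_{ij},u)=eu$, and $I$ consists of colors with $\ell_{ij}\ge u$. At most $e-1$ small colors have such a load in part $j$, because at least $e+1$ small colors have a positive load there. So the constraints that hold with equality have rank at most
\[
(b+1)(q-1)+(e-1)q=\dim Q+e-q\le\dim Q-1 .
\]
By Lemma~\ref{lem_hom}, we may take $U=U_Q=\Delta\setminus P_0$, and $U_\varphi=F_\varphi$ for the proper faces.

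(b) Let $U'=W^{d+1}\setminus\Gamma R$. This space is homotopy equivalent to a sphere of dimension $\dim Q-1$ with a finite nonempty set removed. So its reduced homology vanishes in degrees at least $\dim Q-1$. Since $P$ is invariant, $\Psi$ maps $\Delta\setminus P$ into $U'$. Take $U=U_Q=\Delta\times U'$, and for a proper face $\varphi$ let $U_\varphi$ be the graph of $\Psi$ over $F_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fin}]
A counterexample with the least $n$ has $1\le e\le d$ and does not split. By Lemma~\ref{lem_split}(a), every prime power dividing $n$ is at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_low}]
Take a counterexample to the first assertion with the least $n$, and subject to this with the fewest colors. Then $1\le e\le4$, and $X$ does not split. By Lemma~\ref{lem_split}(a), every prime power dividing $n$ is at most $e$. Clearly $n>1$, and by Theorem~\ref{thm_pp}, $n$ is not a prime power. Hence
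\[
(e,n)\in\{(3,6),\,(4,6),\,(4,12)\}.
\]
Number the small colors $1,\dots,t$ so that their sizes satisfy $y_1\ge\dots\ge y_t$. By minimality, merging the last two destroys admissibility. Therefore
\begin{equation}\label{eq_merge}
y_{t-1}+y_t>n\qquad\text{and}\qquad y_1+\dots+y_{t-2}<(e-1)n .
\end{equation}
In particular, $y_i>n/2$ for $i<t$. For $(e,n)=(3,6)$ this forces $t=4$, and for $e=4$ it forces $t\in\{5,6,7\}$. In each of the two cases below we verify the hypothesis of Lemma~\ref{lem_split}(b), which is a contradiction.

\paragraph{Case 1.} Assume that $t=e+1$, so that $m=d+1$. Take $q=3$ if $n=6$, and $q=4$ if $n=12$. For all three pairs $(e,n)$ we then have
\begin{equation}\label{eq_num}
n+e\ge(e+1)u .
\end{equation}
We first find a vertex $v$ of $\Delta$ that lies in $P$ and assigns no point of color $t$ to part $1$.

Choose a set $Y$ of $dn$ points. It consists of $n$ points of each large color, $\min(y_t,n-u)$ points of color $t$, and further points of the other $e$ small colors. If $y_t\le n-u$, there are enough such points because $\sigma\ge en$. Otherwise there are enough because $e(n-u+1)+(n-u)\ge en$ by \eqref{eq_num}.

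List $Y$ color by color, and deal its points cyclically into $n$ sets. Each set receives $d$ different colors, including all the large ones. Mark $u$ sets that miss color $t$. Now fill up all the sets to size $k$ with the points of $X\setminus Y$. Fewer than $u$ of these points have color $t$, and there are none unless $k>d$, so we can put them into the $n-u\geq u$ unmarked sets. Finally, assign $u$ of the sets to each part, with the marked ones going to part $1$. This defines $v$.

Let $\ell(w)$ denote the matrix of loads, and put $\Psi(w)=\ell(w)-\ell(c)\in W^{d+1}$. Let $R$ be the ray through $\Psi(v)$. If $\Psi(w)=\lambda\Psi(v)$ with $\lambda\ge0$, then $\ell_{t1}(w)\ge0$ forces $\lambda\le1$. So $w$ has the same loads as the point $(1-\lambda)c+\lambda v$ of $P$, and hence $w\in P$.

\paragraph{Case 2.} Assume that $e=4$ and $t\in\{6,7\}$. Take $q=3$. If $t=6$, then \eqref{eq_merge} gives $y_4<3n/4$, and so $y_4\le2u$ because $n\in\{6,12\}$. If $t=7$, then it gives $y_1+y_2+y_3<2n$, and so $y_3\le 2u$. Arrange the small colors into five sets $C_1,\dots,C_5$ as follows:
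\[
\{1\},\{2\},\{3\},\{4,5\},\{6\}\quad\text{if }t=6,\qquad
\{1\},\{2\},\{3,4\},\{5,6\},\{7\}\quad\text{if }t=7 .
\]
Write $y_+=\max(y,0)$. For $w\in\Delta$ define $\delta,z_1,\dots,z_5\in\R^3_{\ge0}$ by
\[
\delta_j=\Big(4u-\sum_{i\notin L}\min(\ell_{ij},u)\Big)_+,\qquad
z_{aj}=\delta_j\sum_{i\in C_a}(\ell_{ij}-u)_+ .
\]
A small color has load greater than $u$ in at most two parts, and in at most one part if it has at most $2u$ points. Hence each $z_a$ has a zero coordinate, and $z_5$ has at least two.

Let $[\,\cdot\,]\colon\R^3\to W$ be the orthogonal projection, and let $\ell_i=(\ell_{i1},\ell_{i2},\ell_{i3})$. Define
\[
\Psi(w)=\Big(\big([\ell_i]\big)_{i\in L},\ \Big[\sum_{i\notin L}\ell_i\Big],\ [z_1-z_4],\ [z_2-z_4],\ [z_3-z_4],\ [z_5-z_4]\Big).
\]
This lies in $W^{b+5}=W^{d+1}$. Let $R$ be the ray through $(0,\dots,0,[(1,1,0)])$, and suppose that $\Psi(w)\in R$. Then the equations in \eqref{eq_P0} hold.

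The vectors $z_1,\dots,z_4$ differ by constant vectors and all have minimum $0$, so they are equal. If their $j$th coordinate were positive, then four small colors would have load greater than $u$ in part $j$. This would give $\delta_j=0$, which is absurd. So $z_1=\dots=z_4=0$. It follows that $z_5$ is a multiple of $(1,1,0)$, and having two zero coordinates, it also vanishes.

If $\delta_j>0$ for some $j$, then no small color has load greater than $u$ in part $j$. But then $\sum_{i\notin L}\min(\ell_{ij},u)=\sigma/3\ge4u$, and so $\delta_j=0$ after all. Hence $\delta=0$ and $w\in P_0\subseteq P$.

\medskip
This proves the first assertion, which includes all $d\le4$. Finally, let $d=5$ and $k\ge6$. If there is no large class, merge two classes at a time until one appears. The sum in \eqref{eq_adm} starts at $kn\ge(d+1)n$. It drops only at the last step, and then by less than $n$. The new coloring is therefore admissible and has a large class, so the first assertion applies.
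\end{proof}

\section{Final remarks}

Theorem~\ref{thm_pp} shows that the Kano--Suzuki conjecture holds asymptotically, uniformly in the dimension. Let $k=d$ and let $n$ be large. By \cite{BHP} there is a prime $n'\le n$ with $n-n'=O(n^{0.525})$. Apply Theorem~\ref{thm_pp} to the union of $n'$ sets of a partition into rainbow $d$-tuples. This yields $n-O(n^{0.525})$ pairwise disjoint rainbow simplices.

We have neither proved nor disproved Conjecture~\ref{conj} for $d\ge6$ when $n$ is not a prime power, or for $k=d=5$. By Theorems~\ref{thm_pp} and~\ref{thm_fin}, the latter case reduces to $n\in\{6,10,12,15,20,30,60\}$.

The estimate in Lemma~\ref{lem_rank} does not use the arithmetic of $n$. That enters only through the Euler class in Lemma~\ref{lem_carrier}. A natural test case for going further is $n=6$ and $k>d\ge6$, with six classes of five points each and $d-5$ large classes.

\end{document}
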